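\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}

\title{Sharp moment conditions for transience of the frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the frog model, random walkers wake sleeping particles, which then become random walkers themselves. Johnson and Rolla showed that on the $d$-ary tree the process can be transient however large the mean of the number $\eta$ of particles per site. We determine exactly which moments of $\eta$ can be large, and which can be infinite, in a transient model. The quantity $\E f(\eta)$ is bounded over all transient distributions if and only if $f(n)=O(\sqrt n)$. It is finite for every transient distribution if and only if $f(n)=O(\sqrt n\log n)$. Moreover, the largest mean compatible with transience and with at most $N$ particles per site is of order $\sqrt N$.
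\end{abstract}

\section{Introduction}

Place one awake particle, or \emph{frog}, at the root of a graph, and put $\eta(v)$ sleeping frogs at every other vertex $v$. Awake frogs move as independent simple random walks in discrete time, and the first arrival at a vertex wakes everything sleeping there. This is the frog model. In this paper the graph is the rooted $d$-ary tree with $d\geq2$, the counts $\eta(v)$ are i.i.d.\ with a distribution $\pi$ on $\{0,1,\ldots\}$, and $\eta$ denotes a random variable with that distribution.

A realization is \emph{recurrent} if frogs come to the root infinitely many times, and \emph{transient} otherwise. For every $d$ and $\pi$, the probability of recurrence is $0$ or $1$ \cite[Theorem~4]{HJJ1}, so we may call $\pi$ itself recurrent or transient. On $\ZZ^d$ all nontrivial distributions are recurrent \cite{AMPR}, but on trees both behaviors occur. One frog per site is recurrent for $d=2$ and transient for $d\geq5$ \cite{HJJ1}. The Poisson distribution is transient for small mean and recurrent for large mean \cite{HJJ2}, with a critical value of order $d$ \cite{JJlog}. The comparison theorem of \cite{JJorder} carries recurrence from the Poisson distribution with mean $\mu$ to any $\eta$ with $\E t^\eta\leq e^{\mu(t-1)}$ on $(0,1)$. This condition forces $\P[\eta=0]\leq e^{-\mu}$, so it says nothing about sparse configurations.

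Using sparse configurations, Johnson and Rolla \cite{JR} proved that transient distributions can have arbitrarily large mean, and they extended their argument to infinite mean. It is then natural to ask whether transience limits the size of $\eta$ at all. Our main result says that it does, and identifies the limits.

\begin{theorem}\label{thm:main}
Let $d\geq2$, and let $f\colon\{0,1,\ldots\}\to[0,\infty)$ satisfy $f(0)=0$.
\begin{enumerate}
\item[(a)] There are transient distributions with $\E f(\eta)$ arbitrarily large if and only if
\[\limsup_{n\to\infty}\frac{f(n)}{\sqrt n}=\infty.\]
\item[(b)] There is a transient distribution with $\E f(\eta)=\infty$ if and only if
\[\limsup_{n\to\infty}\frac{f(n)}{\sqrt n\log n}=\infty.\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{JR} is the case $f(n)=n$ of part~(a). We obtain Theorem~\ref{thm:main} from four criteria.

\begin{theorem}\label{thm:criteria}
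For each $d\geq2$ there are constants $0<c_d<C_d<\infty$ such that $\pi$ is transient under either of the conditions
\begin{enumerate}
\item[(T1)] $\E\bigl[\sqrt\eta\,\log(1+\eta)\bigr]\leq c_d$,
\item[(T2)] for some $N\geq1$, we have $\eta\leq N$ a.s.\ and $\P[\eta>0]\leq c_d/\sqrt N$,
\end{enumerate}
and recurrent under either of the conditions
\begin{enumerate}
\item[(R1)] $\E\bigl[\sqrt\eta\,\log(1+\eta)\bigr]=\infty$,
\item[(R2)] $\E\sqrt\eta\geq C_d$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $d\geq2$.
\begin{enumerate}
\item[(a)] The supremum of the means of transient distributions on $\{0,\ldots,N\}$ lies between $c_d\sqrt N$ and $C_d\sqrt N$.
\item[(b)] The diluted distribution $p\pi+(1-p)\delta_0$ is transient for some $p>0$ if and only if $\E[\sqrt\eta\,\log(1+\eta)]<\infty$.
\end{enumerate}
\end{corollary}

Criterion (T1) is not stated in \cite{JR}, but it follows from the computation there. That computation allows a mean of order $\sqrt N/\log N$ with at most $N$ frogs per site. To our knowledge the other three criteria are new. They show that the logarithm can be removed for bounded distributions but not in general. For example, suppose $\P[\eta>t]$ is of order $t^{-1/2}(\log t)^{-\gamma}$. Then the diluted model has a transient phase if $\gamma>2$, and it is recurrent at every positive density if $\gamma\leq2$.

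Section~\ref{sec:proofs} contains the proofs of these results. In Section~\ref{sec:more} we treat configurations with no empty sites. There, transience with infinite mean was obtained in \cite{JR} for $d\geq14$, and we prove it for $d\geq6$.

Tail criteria for recurrence are known when the frogs have a drift. On $\ZZ$, Gantert and Schmidt \cite{GS} showed that recurrence is equivalent to an infinite logarithmic moment, and sufficient conditions in higher dimensions appear in \cite{DP,KZ}. The Poisson phase transition has been extended to other trees by Michelen and Rosenberg \cite{MR1,MR2}. In the recent heavy-tailed frog model of Angel, Hermon and Shi \cite{AHS}, the heavy tails belong to the jumps, and the frog counts are Poisson.

\section{Proofs}\label{sec:proofs}

We first dispose of the deductions from the four criteria. We may assume $c_d\leq1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} assuming Theorem~\ref{thm:criteria}]
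Every transient distribution has $\E\sqrt\eta<C_d$ and $\E[\sqrt\eta\log(1+\eta)]<\infty$, by (R2) and (R1). This gives the ``only if'' statements. It also gives the upper bound in Corollary~\ref{cor:main}(a), since $\eta\leq\sqrt N\sqrt\eta$ when $\eta\leq N$.

The distribution with mass $c_d/\sqrt N$ at $N$ and the rest at $0$ is transient by (T2), and it has $\E f(\eta)=c_df(N)/\sqrt N$. This completes part~(a) of both statements.

Under the condition in Theorem~\ref{thm:main}(b), choose $1\leq N_1<N_2<\cdots$ with $f(N_j)\geq2^j\sqrt{N_j}\log(1+N_j)$. Put mass $c_d2^{-j}/(\sqrt{N_j}\log(1+N_j))$ at $N_j$ and the rest at $0$. Then (T1) holds and $\E f(\eta)=\infty$. Finally, if the moment in Corollary~\ref{cor:main}(b) is finite, then (T1) holds for the diluted distribution when $p$ is small.
\end{proof}

Write $\TT$ for the tree, $\rho$ for its root, $|x|$ for the depth of $x$, and $[x,y]$ for the geodesic from $x$ to $y$. Let $\TT_w$ be the subtree formed by $w$ and its descendants. The letter $C$ stands for constants that depend only on $d$ and may change from line to line.

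A walk from $x\neq\rho$ reaches the parent of $x$ with probability $1/d$. Let $g_n$ be the probability that a walk from depth $n$ reaches a given child of its starting point. Conditioning on the first step gives $1/g_n=d+1/d-g_{n-1}$, with $g_{-1}=1$. Hence $g_n=u_n/u_{n+1}$, where $u_n=d^n+d^{-n-1}$. Multiplying along $[x,y]$, we find that if the last common ancestor of $x$ and $y$ has depth $n$, then
\begin{equation}\label{eq:hit.upper}
\P[\text{a walk from $x$ visits $y$}]\leq(1+d^{-2n-1})\,d^{-\dist(x,y)}\leq2d^{-\dist(x,y)}.
\end{equation}
For a walk killed on leaving $\TT_w$, where $w\neq\rho$, the same recursion holds with depth measured from $w$. Now $g_{-1}=0$ and $u_n=d^n-d^{-n-2}$. So for $x,y\in\TT_w$,
\begin{equation}\label{eq:hit.lower}
\P[\text{a walk from $x$ visits $y$ before leaving $\TT_w$}]\geq\tfrac12d^{-\dist(x,y)}.
\end{equation}

Give every frog its walk in advance, and set $\eta(\rho)=1$. Let $A(x)$ be the union of the ranges of the walks of the frogs starting at $x$. These sets are independent. Define the nonincreasing function
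\[\kappa(k)=\E\min\{1,\eta d^{-k}\}.\]
By \eqref{eq:hit.upper}, $\P[y\in A(x)]\leq2\kappa(\dist(x,y))$ for $x\neq\rho$. For $n\geq1$, the sum $\sum_{k\geq0}(k+1)d^{k/2}\min\{1,nd^{-k}\}$ is comparable to its term with $k=\lfloor\log_dn\rfloor$. Therefore
\begin{equation}\label{eq:moment}
C^{-1}\,\E\bigl[\sqrt\eta\log(1+\eta)\bigr]\leq\sum_{k\geq0}(k+1)d^{k/2}\kappa(k)\leq C\,\E\bigl[\sqrt\eta\log(1+\eta)\bigr].
\end{equation}

A \emph{chain} to $z$ is a sequence $\rho=x_0,x_1,\ldots,x_n=z$ with $x_{i+1}\in A(x_i)$ for each $i<n$. The set $\V$ of visited vertices consists of the endpoints of chains. On the event of recurrence, a.s.\ every vertex is visited. To prove transience it is thus enough to show that $\P[z\in\V]\to0$ as $|z|\to\infty$.

At most $d^j$ vertices are reached from $x$ by a geodesic with $i$ steps towards the root followed by $j$ steps away from it. So for any $g\geq0$,
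\begin{equation}\label{eq:weight}
\sum_yg(\dist(x,y))\,d^{-|y|/2}\leq d^{-|x|/2}\sum_{k\geq0}(k+1)d^{k/2}g(k).
\end{equation}
The next proof is the argument of \cite{JR} in this notation.

\begin{proof}[Proof of (T1)]
Let $\alpha=2\sum_k(k+1)d^{k/2}\kappa(k)$. By \eqref{eq:moment}, $\alpha<1$ if $c_d$ is small. A shortest chain has distinct vertices, so its steps are independent events. A union bound and \eqref{eq:weight} give
\[\sum_{z\neq\rho}\P[z\in\V]\,d^{-|z|/2}\leq\sum_{x_1}2d^{-|x_1|}d^{-|x_1|/2}\sum_{n\geq1}\alpha^{n-1}<\infty.\]
There are $d^{|z|}$ vertices at the depth of $z$, all equally likely to be visited. Hence $\P[z\in\V]=O(d^{-|z|/2})$.
\end{proof}

The logarithm in (T1) comes from the factor $k+1$ in \eqref{eq:weight}, and removing it requires more than a count of all chains. We surround each occupied site by a ball of volume about $\sqrt N$ and turn a chain into a walk on $\TT$. This walk pays $d^{-1/2}$ per edge inside the balls and $d^{-1}$ per edge between them. Only the cheaper rate is troublesome, and we arrange that each edge is crossed at that rate at most once.

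\begin{proof}[Proof of (T2)]
Let $p=\P[\eta>0]$. Let $h\geq0$ be the least integer with $d^{2h}\geq N$, so that $pd^h\leq dc_d$. Write $B(x)$ for the ball of radius $h$ around $x$, and fix $z\neq\rho$. Call $\rho=x_0,\ldots,x_n=z$ a \emph{relaxed chain} if, for each $i<n$, we have $\eta(x_i)>0$ and either $x_{i+1}\in A(x_i)$ or $B(x_i)\cap B(x_{i+1})\neq\varnothing$. If $z\in\V$, a relaxed chain exists. A shortest one has distinct vertices, and its balls $B_i=B(x_i)$ satisfy
\begin{equation}\label{eq:separated}
B_i\cap B_j=\varnothing\quad\text{whenever }j\geq i+2.
\end{equation}
We take a union bound over deterministic sequences with these two properties.

Given such a sequence, define \emph{entry and exit points} $s_i,t_i\in B_i$ as follows. Set $s_0=\rho$ and $t_n=z$. For $i<n$, let $s_{i+1}$ be the vertex of $B_{i+1}$ closest to $s_i$, and let $t_i$ be the last vertex of $[s_i,s_{i+1}]$ in $B_i$. Put
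\[r_i=\dist(s_i,t_i),\qquad\ell_i=\dist(t_i,s_{i+1}),\qquad r=\sum_{i=0}^nr_i,\qquad\ell=\sum_{i=0}^{n-1}\ell_i.\]

Suppose $B_i$ meets $B_{i+1}$. The geodesic from $s_i$ to a common vertex stays in $B_i$ and passes through $s_{i+1}$, so $\ell_i=0$. Otherwise $[t_i,s_{i+1}]$ is the shortest path between the two balls, and $\dist(x_i,x_{i+1})=2h+\ell_i$. In this case \eqref{eq:hit.upper} shows that, given $\eta(x_i)>0$, the event $x_{i+1}\in A(x_i)$ has probability at most $2Nd^{-2h-\ell_i}\leq2d^{-\ell_i}$. By independence, the sequence is a relaxed chain with probability at most
\begin{equation}\label{eq:chain.prob}
2^np^{n-1}d^{-\ell}.
\end{equation}

Next we count the sequences with given entry and exit points. A vertex within distance $h$ of both $s_i$ and $t_i$ is within distance $h-\lfloor r_i/2\rfloor$ of a middle vertex of $[s_i,t_i]$. A ball of radius $j$ has at most $3d^j$ vertices. So there are at most $3\sqrt d\,d^{h-r_i/2}$ choices for $x_i$ when $0<i<n$. Since $r_0,r_n\leq h$, the number of sequences is at most
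\begin{equation}\label{eq:chain.count}
d^h\bigl(3\sqrt d\,d^h\bigr)^{n-1}d^{-r/2}.
\end{equation}

The segment $[s_i,t_i]$ lies in $B_i$ and has no edge in $B_{i+1}$. With \eqref{eq:separated}, this shows that the segments $[s_i,t_i]$ are pairwise edge-disjoint. Consider the walk from $\rho$ to $z$ that follows geodesics through $s_0,t_0,s_1,\ldots,s_n,t_n$. It crosses each edge outside $[\rho,z]$ an even number of times. If such an edge belongs to some $[s_i,t_i]$, it must therefore also belong to some $[t_j,s_{j+1}]$. Hence $r\leq|z|+\ell$, and so
\begin{equation}\label{eq:gain}
d^{-r/2-\ell}\leq d^{|z|/4}\,d^{-\frac34(r+\ell)}.
\end{equation}

Let $Q(x,y)=d^{-\frac34\dist(x,y)}$. Multiplying \eqref{eq:chain.prob} by \eqref{eq:chain.count}, applying \eqref{eq:gain}, and summing over the entry and exit points gives
\[\P[z\in\V]\leq2d^h\,d^{|z|/4}\sum_{n\geq1}\bigl(6\sqrt d\,pd^h\bigr)^{n-1}Q^{2n+1}(\rho,z).\]
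By \eqref{eq:weight}, $\sum_yQ^j(\rho,y)d^{-|y|/2}\leq\Lambda^j$, where $\Lambda=\sum_k(k+1)d^{-k/4}$. Spherical symmetry then gives $Q^j(\rho,z)\leq\Lambda^jd^{-|z|/2}$. If $6d^{3/2}\Lambda^2c_d<1$, the series converges and $\P[z\in\V]=O(d^{-|z|/4})$.
\end{proof}

We turn to recurrence. By the zero--one law, we need only prove it with positive probability. For $w\neq\rho$ and $J\geq0$, define the \emph{$(w,J)$-process} on $\TT_w$ as follows. Wake the frogs at $w$, add $J$ more awake frogs there, and run the model, removing any frog that jumps to the parent of $w$. The law of this process does not depend on $w$. Let $A_w(x)\subseteq A(x)$ be the set of vertices that the frogs from $x$ visit before leaving $\TT_w$.

Define a set $\G\subseteq\TT_w$ of visited vertices level by level. It contains $w$. It contains $z\neq w$ if an added frog visits $z$, or if $z\in A_w(x)$ for some $x\in\G$ with $|x|<|z|$. Let $\sigma_J(n)$ be the probability that a given vertex $n$ levels below $w$ belongs to $\G$. Both recurrence criteria rest on the following inequality, which needs no control of correlations.

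\begin{lemma}\label{lem:renewal}
For $J\geq0$ and $n\geq1$,
\[\sigma_J(n)\geq\frac18\sum_{\substack{s\geq1,\ b\geq0\\s+b\leq n}}d^b\kappa(s+2b)\,\bigl(\sigma_J(n-s)-\sigma_J(n)\bigr)^+.\]
\end{lemma}

\begin{proof}[Proof of (R1) assuming Lemma~\ref{lem:renewal}]
By \eqref{eq:moment},
\[\sum_{s\geq1,\ b\geq0}d^b\kappa(s+2b)(d^{s/2}-1)\geq(1-d^{-1/2})\sum_{k\geq1}\lceil k/2\rceil d^{k/2}\kappa(k)=\infty.\]
Truncating this sum and using continuity, we find an integer $M$ and $\theta\in(1,\sqrt d)$ such that
\[\sum_{s=1}^MW(s)(\theta^s-1)\geq1,\qquad\text{where }W(s)=\frac18\sum_{b=0}^{M-s}d^b\kappa(s+2b).\]
For $n\geq M$, the lemma gives
\[\Bigl(1+\sum_{s=1}^MW(s)\Bigr)\sigma_0(n)\geq\sum_{s=1}^MW(s)\,\sigma_0(n-s).\]
By induction $\sigma_0(n)\geq\delta\theta^{-n}$ for all $n$, where $\delta=\min_{n<M}\sigma_0(n)>0$. We can therefore fix $n$ with $m:=d^n\sigma_0(n)>d^{n/2}$.

Let $w$ be a child of $\rho$, and let $\Z_0=\{w\}$. For each $v\in\Z_j$, build the set $\G$ in $\TT_v$ with $J=0$, and put its vertices that are $n$ levels below $v$ into $\Z_{j+1}$. These vertices are determined by the frogs starting in the top $n$ levels of $\TT_v$. So $(|\Z_j|)$ is a Galton--Watson process with bounded offspring distribution of mean $m>1$. The martingale $|\Z_j|/m^j$ is bounded in $L^2$, and hence has a positive limit with positive probability.

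A vertex $x\in\Z_j$ has depth $jn+1$, and $\P[\rho\in A(x)]\geq\frac12\kappa(jn+1)$. Since $m^{1/n}>\sqrt d$, \eqref{eq:moment} implies $\sum_km^{k/n}\kappa(k)=\infty$. As $\kappa$ is nonincreasing, also $\sum_jm^j\kappa(jn+1)=\infty$. Thus, with positive probability,
\begin{equation}\label{eq:levy}
\sum_j|\Z_j|\,\kappa(jn+1)=\infty.
\end{equation}
Reveal the frogs one site at a time in order of depth. Whether $x\in\bigcup_j\Z_j$ is known before the frogs at $x$ are revealed. By L\'evy's conditional Borel--Cantelli lemma, a.s.\ on \eqref{eq:levy} there are infinitely many $x\in\bigcup_j\Z_j$ with $\rho\in A(x)$. Independently of this, the initial frog visits $w$ with positive probability. In that case all of $\bigcup_j\Z_j$ is visited, and the realization is recurrent.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:renewal}]
Fix $z$ lying $n$ levels below $w$. List the vertices $x\in\TT_w$ with $|x|<|z|$ in order of depth. Let $E_x$ be the event that $x\in\G$, that no added frog visits $z$, and that $z\notin A_w(x')$ for all $x'\in\G$ listed before $x$. This event is independent of $A_w(x)$. The events $E_x\cap\{z\in A_w(x)\}$ are disjoint, and each implies $z\in\G$. Hence
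\[\sigma_J(n)\geq\sum_x\P[E_x]\,\P[z\in A_w(x)].\]
Since $E_x$ contains $\{x\in\G,\ z\notin\G\}$, we have $\P[E_x]\geq(\sigma_J(n-s)-\sigma_J(n))^+$ when $|x|=|z|-s$. For $0\leq b\leq n-s$, at least $d^b/2$ such vertices $x$ have their last common ancestor with $z$ exactly $b$ levels above $x$. They are at distance $k=s+2b$ from $z$, and \eqref{eq:hit.lower} gives
\[\P[z\in A_w(x)]\geq\E\bigl[1-e^{-\eta d^{-k}/2}\bigr]\geq\tfrac14\kappa(k).\qedhere\]
\end{proof}

Criterion (R2) is harder. For bounded $\eta$, an exponentially decaying lower bound on $\sigma_0$ cannot make the series \eqref{eq:levy} diverge unless the decay is removed altogether. As in \cite{HJJ1,HJJ2}, we use a bootstrap. A single frog entering a sparse subtree accomplishes little, however, so our induction is on the number of frogs that enter.

To compare different processes, we use the Diaconis--Fulton construction \cite{DF}, familiar from activated random walk \cite{RS}. Each vertex carries an independent i.i.d.\ stack of uniformly chosen neighbors, called instructions. The $i$th departure from a vertex follows its $i$th instruction. This gives the full model and each $(w,J)$-process their correct laws, so statements about a single process can still be proved with independent walks. The $(w,J)$-process is now a function of the counts and stacks in $\TT_w$, and it has the following standard property.
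\begin{enumerate}
\item[(M)] Let $J\geq1$. Suppose the full model, or a $(v,J')$-process with $w\in\TT_v$, supplies at least $J$ frogs to $w$, either as jumps from the parent of $w$ or as added frogs. Then it uses every instruction used by the $(w,J)$-process.
\end{enumerate}
To see this, suppose not, and take an offending instruction that the $(w,J)$-process uses at the earliest time, say the $i$th one at $x$. The other process makes all the earlier jumps. It therefore visits $x$, and its arrivals at $x$ together with the frogs starting there number at least $i$. Each is followed by a departure, which is a contradiction.

Define
\[Y_w(J)=\sum_{x\text{ visited by the $(w,J)$-process}}\eta(x)\,d^{-(|x|-|w|)},\]
and let $Y_w^D(J)$ be the part of this sum with $|x|-|w|=D$. We need three facts about these variables. The first turns a large value of $Y_w$ into a large flow of frogs.

\begin{lemma}\label{lem:flow}
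Let $v$ be a neighbor of $w$, and let $F$ be the number of jumps from $w$ to $v$ in the $(w,J)$-process. For $y>0$,
\[\P\Bigl[Y_w(J)\geq y,\ F<\frac y{4d+4}\Bigr]\leq\exp\Bigl(-\frac y{4d+4}\Bigr).\]
\end{lemma}

The second turns a small probability into a large one, at the cost of more added frogs.

\begin{lemma}\label{lem:amplify}
Let $J\geq1$, and suppose $\P[Y_w^D(J)\geq y]\geq q$. For every integer $K\geq16$, there is $k\geq0$ such that
\[\P\bigl[Y_w^{D+k}(KJ)<qy/2\bigr]\leq2\exp\Bigl(-\frac{q\sqrt K}{32d}\Bigr).\]
The same implication holds with both superscripts removed.
\end{lemma}

The third starts the induction. It is where the moment assumption enters.

\begin{lemma}\label{lem:seed}
For every $H>0$ there is a constant $C(d,H)$ with the following property. If $\E\sqrt\eta\geq C(d,H)$, then there are integers $J_0\geq1$ and $D_0\geq0$, and numbers $q\in(0,1]$ and $y>0$, such that
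\[\P\bigl[Y_w^{D_0}(J_0)\geq y\bigr]\geq q\qquad\text{and}\qquad q^3y\geq HJ_0.\]
\end{lemma}

\begin{proof}[Proof of (R2) assuming Lemmas~\ref{lem:flow}--\ref{lem:seed}]
Choose an integer $R_0\geq\max\{16,4d+4\}$, depending only on $d$, such that every $R\geq R_0$ satisfies
\begin{equation}\label{eq:R0}
2e^{-\sqrt R/(128d)}\leq\tfrac12R^{-14},\qquad de^{-R^3/(4d+4)}\leq\tfrac12R^{-7},\qquad\lfloor R^7/4\rfloor\geq32R^6.
\end{equation}
Set $C_d=C(d,4R_0^3)$, take $J_0,q,y$ from Lemma~\ref{lem:seed}, and let $J=\lceil q^{-2}\rceil J_0$. Then $qy/2\geq2q^{-2}R_0^3J_0\geq R_0^3J$. Lemma~\ref{lem:amplify} with $K=R_0\lceil q^{-2}\rceil$ provides $D$ such that
\begin{equation}\label{eq:base}
\P\bigl[Y_w^D(R_0J)<R_0^3J\bigr]\leq\tfrac12R_0^{-7}.
\end{equation}

Call $w$ \emph{$R$-good} if $Y_w(RJ)\geq R^3J$ and the $(w,RJ)$-process makes at least $R^2J$ jumps from $w$ to each of its children. Let $R_{i+1}=R_i^2$. We claim that for every $R\in\{R_0,R_1,\ldots\}$,
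\begin{equation}\label{eq:claim}
\P\bigl[Y_w(RJ)<R^3J\bigr]\leq\tfrac12R^{-7}\qquad\text{and}\qquad\P[w\text{ is not $R$-good}]\leq R^{-7}.
\end{equation}
The second bound follows from the first by Lemma~\ref{lem:flow} and \eqref{eq:R0}. For $R=R_0$, the first bound follows from \eqref{eq:base}.

Assume \eqref{eq:claim} for $R$, and let $L=\lfloor R^7/4\rfloor$. Call $v\in\TT_w$ \emph{productive} if it is fewer than $L$ levels below $w$, all its proper ancestors in $\TT_w$ are $R$-good, and $Y_v^D(R_0J)\geq J$. By a union bound, each vertex in the top $L$ levels is productive with probability at least $1-LR^{-7}-\frac12R_0^{-7}\geq\frac12$. The variable
\[Z=\sum_{v\text{ productive}}d^{-(|v|-|w|)}\]
thus takes values in $[0,L]$ and has mean at least $L/2$. It follows that $\P[Z\geq L/4]\geq1/4$.

Applying (M) along $[w,v]$ shows that the $(w,RJ)$-process supplies at least $RJ\geq R_0J$ frogs to each productive $v$. By (M) again, the descendants of $v$ exactly $D$ levels below it contribute at least $Jd^{-(|v|-|w|)}$ to $Y_w(RJ)$. These sets of descendants are disjoint for distinct $v$, so $Y_w(RJ)\geq JZ$. Lemma~\ref{lem:amplify} with $K=R$ now yields
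\[\P\bigl[Y_w(R^2J)<LJ/32\bigr]\leq2e^{-\sqrt R/(128d)}.\]
By \eqref{eq:R0}, this implies the first bound in \eqref{eq:claim} for $R^2$. The claim follows by induction.

Fix a ray $\rho,w_0,w_1,\ldots$ in $\TT$. With probability at least $1-\sum_iR_i^{-7}>0$, each $w_i$ is $R_i$-good. On this event, (M) shows inductively that the $(w_0,R_0J)$-process supplies at least $R_iJ$ frogs to $w_i$. Hence $Y_{w_0}(R_0J)\geq d^{-i}R_i^3J$ for all $i$, and so $Y_{w_0}(R_0J)=\infty$. Letting $y\to\infty$ in Lemma~\ref{lem:flow}, we see that a.s.\ on this event the process makes infinitely many jumps from $w_0$ to $\rho$.

It remains to supply $R_0J$ frogs to $w_0$ in the full model. Let $w'$ be another child of $\rho$. Suppose the first instruction at $\rho$ points to $w'$, the next $R_0J$ point to $w_0$, and the $(w',1)$-process sends at least $R_0J$ frogs to $\rho$. This event has positive probability because $\P[\eta>0]>0$, and it is independent of the counts and stacks in $\TT_{w_0}$. When it occurs and each $w_i$ is $R_i$-good, (M) shows that the full model is a.s.\ recurrent.
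\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Use independent walks, and condition on the counts and on the walks of the added frogs. Fix an enumeration of the remaining frogs. At each stage, reveal the walk of the first unexamined frog whose starting site is already known to be visited. Only finitely many frogs precede any given one, so every frog that wakes is eventually examined.

Let $\xi_i$ indicate that the $i$th examined frog reaches $w$ and, from its first visit there, jumps to $v$. If this frog starts at $x$, then $\xi_i$ has conditional mean $\beta_i=d^{-(|x|-|w|)}/(d+1)$. We have $\sum_i\beta_i=Y_w(J)/(d+1)$ and $\sum_i\xi_i\leq F$. Since $1-(1-e^{-1})\beta\leq e^{-\beta/2}$, the process $\exp\sum_{i\leq n}(\beta_i/2-\xi_i)$ is a supermartingale started at $1$. On the event in the lemma, its limit is at least $\exp(y/(4d+4))$. Fatou's lemma and Markov's inequality finish the proof.
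\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amplify}]
Let $k\geq0$ be the largest integer with $16d^{2k}\leq K$, so that $d^k>\sqrt K/(4d)$. Consider the $d^k$ vertices $v$ lying $k$ levels below $w$. In the $(w,KJ)$-process, the number of added frogs that visit a given $v$ is binomial, with mean at least $8d^kJ$ by \eqref{eq:hit.lower}. By the Chernoff bound, it is less than $J$ with probability at most $e^{-d^k}$. So every $v$ is supplied with at least $J$ frogs, except with probability $d^ke^{-d^k}\leq e^{-d^k/2}$.

The variables $Y_v^D(J)$ are independent. By the Chernoff bound again, at least $qd^k/2$ of them are at least $y$, except with probability $e^{-qd^k/8}$. If neither exception occurs, (M) gives
\[Y_w^{D+k}(KJ)\geq d^{-k}\sum_vY_v^D(J)\geq qy/2.\]
The exceptions have total probability at most $2e^{-qd^k/8}$, as required. The proof without superscripts is identical.
\end{proof}

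\begin{proof}[Proof of Lemma~\ref{lem:seed}]
The moment $\E\sqrt\eta$ may be spread over many scales. We split it at a median, use the lower scales to spread the visited set, and use one upper scale to send frogs back.

Let $\gamma_r=d^r\,\P[\eta\geq d^{2r}]$ for $r\geq0$, so that $\sum_r\gamma_r\geq\E\sqrt\eta/d$. Choose $\Gamma\geq4$ so large that
\[\frac\Gamma{\Gamma+8d}\geq d^{-1/9}\qquad\text{and}\qquad\frac\Gamma{4(6d)^3}\geq H,\]
and set $C(d,H)=2d\Gamma$. Let $h$ be the least integer with $\sum_{r\leq h}\gamma_r\geq\Gamma$. Then $\sum_{r\geq h}\gamma_r\geq\Gamma$ as well. Since $\sum_{\Delta\geq0}d^{-\Delta/2}<4$, there is $r=h+\Delta$ with $\Delta\geq0$ and
\begin{equation}\label{eq:scale}
\gamma_r\geq\tfrac14\Gamma d^{-\Delta/2}.
\end{equation}

Take $J_0=d^h$, and write $\sigma=\sigma_{J_0}$. For $n\leq h$, the added frogs alone give $\sigma(n)\geq1-e^{-1/2}>1/3$, by \eqref{eq:hit.lower}. For $n>h$, keep only the terms with $s=1$ and $b\leq h$ in Lemma~\ref{lem:renewal}. As $d^b\kappa(1+2b)\geq\gamma_b/d$, we obtain
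\[\sigma(n)\geq\frac\Gamma{8d}\bigl(\sigma(n-1)-\sigma(n)\bigr),\]
and hence $\sigma(n)\geq d^{-1/9}\sigma(n-1)$. Therefore $\sigma(n)\geq\frac13d^{-(n-h)^+/9}$ for all $n$.

Let $\varepsilon=\P[\eta\geq d^{2r}]=\gamma_rd^{-r}$, and let $D_0\geq0$ be the largest integer with $\varepsilon d^{D_0}\leq1$. By \eqref{eq:scale}, $D_0\leq h+3\Delta/2$, so $\sigma(D_0)\geq\frac13d^{-\Delta/6}$. Let $X$ be the number of vertices of $\G$ lying $D_0$ levels below $w$. This set of vertices is independent of the counts at that level, and $\varepsilon X\leq1$. So one of them holds at least $d^{2r}$ frogs with probability
\[\E\bigl[1-(1-\varepsilon)^X\bigr]\geq\frac{\varepsilon\,\E X}2=\frac{\varepsilon d^{D_0}\sigma(D_0)}2\geq\frac{d^{-\Delta/6}}{6d}=:q.\]
When this happens,
\[Y_w^{D_0}(J_0)\geq d^{2r-D_0}\geq\varepsilon d^{2r}=\gamma_rd^r\geq\tfrac14\Gamma d^{\Delta/2}J_0=:y.\]
Finally, $q^3y=\Gamma J_0/(4(6d)^3)\geq HJ_0$.
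\end{proof}

\section{Generalization to configurations without empty sites}\label{sec:more}

The transient distributions above leave most of the tree empty. Johnson and Rolla \cite[Section~3]{JR} showed that for $d\geq14$ one can have $\eta\geq1$ and $\E\eta=\infty$ together with transience. A variant of the proof of (T1) lowers the degree and gives an explicit condition. Like \cite{HJJ1,JR}, it uses the fact that a step towards the root wakes no frogs.

\begin{theorem}\label{thm:full}
For each $d\geq6$ there is $c_d'>0$ such that $\eta=1+\zeta$ is transient whenever $\zeta$ is a nonnegative integer-valued random variable with $\E\zeta^{2/3}\leq c_d'$. In particular, there is a transient distribution with $\eta\geq1$ and $\E\eta^\gamma=\infty$ for every $\gamma>2/3$.
\end{theorem}

We do not settle the case $d=5$, where one frog per site is shown to be transient in \cite{HJJ1} by a computer-assisted argument.

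\begin{proof}
Consider a shortest chain $x_0,\ldots,x_n$, and let $1\leq i<n$. The set $A(x_0)\cup\cdots\cup A(x_{i-1})$ is connected and contains $\rho$ and $x_i$, so it contains $[\rho,x_i]$. By minimality, $x_{i+1}\notin[\rho,x_i]$. Let $\lambda=d^{-2/3}$ and
\[\alpha=\sup_{x\neq\rho}\ \sum_{y\notin[\rho,x]}\P[y\in A(x)]\,\lambda^{|y|-|x|}.\]
If $\alpha<1$, the union bound from the proof of (T1) gives $\sum_z\P[z\in\V]\lambda^{|z|}<\infty$. Then $\P[z\in\V]=O(d^{-|z|/3})$, and the model is transient.

Group the vertices $y$ according to the number $i\geq0$ of steps of $[x,y]$ towards the root and the number $j\geq1$ of steps away from it. We bound the expected number of vertices in each group visited by the one guaranteed frog at $x$, using \eqref{eq:hit.upper}. For $i=0$ it is at most $1+d^{-3}$, because $x\neq\rho$. For $i\geq1$ it is at most $(d-1)d^{j-1}(1+d^{-1})d^{-i-j}\leq d^{-i}$. This frog therefore contributes to $\alpha$ at most
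\[(1+d^{-3})\sum_{i\geq0}\sum_{j\geq1}d^{-i}\lambda^{j-i}=\frac{1+d^{-3}}{(1-d^{-1/3})(d^{2/3}-1)}.\]
The right side decreases in $d$ and is less than $0.98$ at $d=6$. The other $\zeta$ frogs contribute at most
\[2\,\E\sum_{i,j\geq0}d^j\lambda^{j-i}\min\{1,\zeta d^{-i-j}\}\leq C\,\E\sum_{k\geq0}d^{2k/3}\min\{1,\zeta d^{-k}\}\leq C\,\E\zeta^{2/3}.\]
Hence $\alpha<1$ if $c_d'$ is small.

For the last assertion, take $\P[\zeta=2^j]=\delta j^{-2}2^{-2j/3}$ for $j\geq1$, with $\delta>0$ small and the remaining mass at $0$.
\end{proof}

\end{document}
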